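\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}

\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\title{Irreducible Heegaard splittings of graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an orientable graph manifold and let $M=V\cup_S W$ be an irreducible Heegaard splitting. We show that $S$ is standard or is an amalgamation of standard splittings along some of the decomposing tori. The splitting may be weakly reducible and the base orbifolds may be nonorientable. After one stabilization for each of these tori, $S$ is horizontal, pseudohorizontal or pseudovertical in every vertex manifold. Examples of minimal genus show that the amalgamation cannot be avoided and that this number of stabilizations is sharp.
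\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the position of a Heegaard surface in a graph manifold relative to the Seifert fibered pieces. For a single Seifert fibered space with orientable base, the position was determined by Schultens \cite{S95} and by Moriah and Schultens \cite{MS}. A preprint of Penzavalle \cite{P} treats nonorientable bases. In \cite{S04}, Schultens proved that strongly irreducible splittings of totally orientable generalized graph manifolds are standard. She deduced that an irreducible splitting of a totally orientable graph manifold is an amalgamation of standard splittings. That amalgamation takes place along incompressible surfaces which may have any genus and may cut across the Seifert fibered pieces. She observed that amalgamation disturbs the standard position, so that her argument needs strong irreducibility to put $S$ itself in that position.

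We show that the only obstruction is amalgamation along the decomposing tori themselves. Our results are as follows; the terms are explained in Sections 2 and 3.

\begin{thm}\label{thm:main}
Let $M$ be a connected orientable graph manifold and let $M=V\cup_S W$ be an irreducible Heegaard splitting. There is a possibly empty set $\cT_0$ of decomposing tori such that $S$ is an amalgamation along $\cT_0$ of a standard Heegaard splitting $S'$ of $M$ cut along $\cT_0$. If $S$ is strongly irreducible, then $\cT_0$ can be taken to be empty.

Thus $S'$ meets each vertex manifold in a horizontal, pseudohorizontal or pseudovertical surface, and each edge manifold $T\times I$ in one of the following:
\begin{enumerate}
\item a collection of spanning annuli;
\item the frontier of a regular neighborhood of $(c\times 0)\cup(p\times I)\cup(c'\times 1)$, where $c,c'\subset T$ are simple closed curves that meet transversely in the single point $p$.
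\end{enumerate}
\end{thm}

A surface is \emph{weakly standard} if it satisfies the same conditions, except that in (2) we allow any two essential simple closed curves through $p$.

\begin{thm}\label{thm:stab}
In Theorem \ref{thm:main}, the set $\cT_0$ can be chosen so that, in addition, $S$ becomes weakly standard after $|\cT_0|$ stabilizations.
\end{thm}

One would like every irreducible splitting to be standard. This is false, already in genus three and even if nothing is required in the edge manifolds.

\begin{thm}\label{thm:ex}
For each $k\ge1$ there is a closed totally orientable graph manifold $M_k$ of Heegaard genus $k+2$ with the following properties:
\begin{enumerate}
\item Every Heegaard surface that is horizontal, pseudohorizontal or pseudovertical in each vertex manifold has genus at least $2k+2$.
\item Some splitting of genus $k+2$ is an amalgamation of a standard splitting along $k$ decomposing tori, and it needs exactly $k$ stabilizations to become weakly standard.
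\end{enumerate}
\end{thm}

Theorem \ref{thm:main} sharpens \cite[Theorem 1.1]{S04} even for strongly irreducible splittings of graph manifolds. Total orientability is not assumed, and the boundary parallel annuli and tubes that \cite{S04} allows in edge manifolds do not occur. Among later results, Bachman, Derby-Talbot and Sedgwick \cite{BDS} showed that splittings are amalgamations along the JSJ tori when the gluing maps are sufficiently complicated. Derby-Talbot \cite{D2} showed that a strongly irreducible splitting of large genus of a totally orientable graph manifold becomes an amalgamation along tori after one stabilization. Here the gluing maps and the genus are arbitrary. We do not decide when two of the splittings described are isotopic.

The strategy is the following. As in \cite{S04}, we untelescope $S$ and find, for each strongly irreducible piece, the one region in which its splitting surface compresses. We need a more precise description of that region than \cite{S04} provides, so we give an independent analysis, based on pairs of disjoint boundary compressions. We then amalgamate by a cut and paste operation that respects the fibers. This is possible along every thin surface other than a decomposing torus. At a decomposing torus it costs one stabilization.

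\section{Orientable graph manifolds and standard surfaces}

All $3$--manifolds are compact and orientable. We use standard facts about incompressible surfaces, $I$--bundles and Seifert fibered spaces from \cite{Ha,J,W}. An open regular neighborhood of $Y$ is written $\eta(Y)$.

\begin{defn}
A \emph{graph manifold} is a $3$--manifold $M$ with a finite, possibly empty, collection $\cT$ of disjoint tori in its interior, the \emph{decomposing tori}. Their disjoint product neighborhoods $M_e$ are the \emph{edge manifolds}. The closures $M_v$ of the complementary components are the \emph{vertex manifolds}. Each $M_v$ is required to be Seifert fibered, with nonempty incompressible boundary. If all base orbifolds are orientable, $M$ is \emph{totally orientable}.
\end{defn}

Thus $M$ is irreducible, and $\cT$ and $\partial M$ are incompressible. Closed Seifert fibered spaces with $\cT=\emptyset$ are excluded; for these see \cite{MS,P}. The fibration of $M_v$ is unique up to isotopy unless $M_v$ is an $I$--bundle over the torus or Klein bottle. In those two cases any fibration may be used in the next definition.

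\begin{defn}
A surface in a Seifert fibered space is \emph{vertical} if it is a union of regular fibers, and \emph{horizontal} if it is transverse to the fibers. It is \emph{pseudohorizontal} if it meets a fibered neighborhood of some fiber $f$ in an annulus with core $f$ and is horizontal elsewhere. It is \emph{pseudovertical} if it is obtained from a vertical surface, its \emph{skeleton}, by attaching tubes along arcs that project injectively to disjoint arcs in the base missing the cone points. Vertical surfaces, including the empty one, count as pseudovertical.
\end{defn}

\begin{defn}
A \emph{spanning annulus} in $T\times I$ is an annulus isotopic to $c\times I$ with $c$ essential. A surface as in item (2) of Theorem \ref{thm:main} is a \emph{crossing}. A Heegaard splitting is \emph{standard} if its surface can be isotoped to satisfy the conditions in the second paragraph of that theorem.
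\end{defn}

If $A,A'$ are annular neighborhoods of $c,c'$, then one side of a crossing is isotopic to $(A\times[0,\frac12])\cup(A'\times[\frac12,1])$. Hence its two sides have the same form.

\begin{rem}\label{rem:conv}
We will assume that no vertex manifold is $T^2\times I$, unless it is the only vertex manifold. This is no loss. Such a vertex manifold can be absorbed into a neighbor, together with the edge manifold between them. Afterwards both can be reinserted in a thin boundary collar of the neighbor, where a standard or weakly standard surface consists of spanning annuli.
\end{rem}

\section{Amalgamation}

A \emph{Heegaard splitting} $M=V\cup_S W$ divides each component of $M$ into two compression bodies with $\partial_+V=S=\partial_+W$. A \emph{$V$--curve} is an essential simple closed curve in $S$ that bounds a disk in $V$, and similarly for $W$. The splitting is \emph{irreducible} if no $V$--curve is a $W$--curve. It is \emph{strongly irreducible} if every $V$--curve meets every $W$--curve. In an irreducible manifold other than $S^3$, a splitting is irreducible exactly when it is not stabilized.

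\begin{defn}\label{def:amal}
Let $G\subset M$ be a closed two-sided surface and let $M'=V'\cup_{S'}W'$ be a splitting of $M$ cut along $G$. Suppose that one copy of each component of $G$ lies in $\partial_-W'$ and the other in $\partial_-V'$. Present the compression bodies that meet these copies as collars of $\partial_-$ with $1$--handles attached. Suppose that the collars $G\times[-1,0]\subset W'$ and $G\times[0,1]\subset V'$ are disjoint in $M'$.

Make the projections to $G$ of the feet of the $1$--handles disjoint, and collapse $G\times[-1,1]$ to $G$. This reattaches the $1$--handles of each side to what remains of that side, so it gives a Heegaard splitting of $M$. We call this splitting an \emph{amalgamation of $S'$ along $G$}. We use the same term when the components of $G$ are treated one after another.
\end{defn}

When the two collars lie in different components of $M'$, they are automatically disjoint and this is the usual construction of \cite{S93}. So Theorem \ref{thm:main} involves only the usual construction if the decomposing tori separate. For a nonseparating torus the disjoint collars are part of the data.

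\begin{defn}
A \emph{generalized Heegaard splitting} consists of a closed \emph{thin surface} $F$ that cuts $M$ into pieces $N_1,\dots,N_m$, and of splittings $N_i=V_i\cup_{S_i}W_i$, such that each component of $F$ lies in $\partial_-W_i\cap\partial_-V_j$ for some $i<j$. Its \emph{amalgamation} is obtained by amalgamating $N_1$ with $N_2$, the result with $N_3$, and so on. Set $\cV=\bigcup V_i$, $\cW=\bigcup W_i$ and $\cS=\bigcup S_i$.
\end{defn}

The amalgamation does not depend on the handle structures or on the order in which consecutive pieces are merged \cite[Proposition 3.1]{L}. The next theorem is due to Scharlemann and Thompson \cite{ST2}; see also \cite[Theorem 3.4]{L}.

\begin{thm}\label{thm:ST}
An irreducible Heegaard splitting is the amalgamation of a generalized splitting in which $F$ is incompressible, $F$ contains no sphere, and each $S_i$ is connected and strongly irreducible.
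\end{thm}

Such a generalized splitting is a \emph{weak reduction}. For a strongly irreducible splitting we take $F=\emptyset$.

\begin{lem}\label{lem:order}
Let $G$ be a union of components of $F$. Let $S'$ be the amalgamation of the generalized splitting induced on $M$ cut along $G$. Then the amalgamation $S$ of the whole generalized splitting is an amalgamation of $S'$ along $G$.
\end{lem}

\begin{proof}
By induction we may assume that $G$ is connected, say $G\subset\partial_-W_i$. Amalgamate $N_1,\dots,N_i$, and separately $N_{i+1},\dots,N_m$. Then $S$ is obtained by collapsing the collars of the surface between these two parts. Collapsing all of them except those of $G$ gives $S'$. The two collars of $G$ survive as disjoint collars for $S'$.
\end{proof}

Let $P\subset F$ be a compact subsurface with essential boundary. A \emph{product region below} $P$ is an embedded $P\times[-1,0]\subset\cW$ that meets $\partial\cW$ exactly in $P\times0=P$ and in its \emph{far end} $P\times\{-1\}\subset\cS$. A product region $P\times[0,1]\subset\cV$ \emph{above} $P$ is defined in the same way. The following lemma is related to \cite[Proposition 2.10]{S93} and to the Amalgamation Lemma of \cite{D1}.

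\begin{lem}\label{lem:exchange}
Let $\cT_0$ consist of $k\ge0$ torus components of $F$. Write $F\setminus\cT_0=F^-\cup F^+$, where $F^\pm$ are subsurfaces whose intersection is their common boundary $\gamma$. In each $T\subset\cT_0$ choose essential annuli $P_T,P'_T$ and a disk $\Delta_T\subset P'_T\setminus P_T$. Suppose we are given product regions below $F^-$ and each $P_T$, and above $F^+$ and each $P'_T$, all disjoint away from $F$.

Transfer the regions below $F^-$ and the $P_T$ from $\cW$ to $\cV$. Transfer $F^+\times[0,1]$ and the $\Delta_T\times[0,1]$ from $\cV$ to $\cW$. The result is the amalgamation, stabilized $k$ times. If $k=0$, its surface is obtained from $\cS$ by deleting the far ends and adding $\gamma\times[-1,1]$.
\end{lem}

\begin{proof}
First, product regions in a compression body $C$ extend to a collar as in Definition \ref{def:amal}, with no feet on their far ends. Indeed, their frontier consists of incompressible annuli from $\partial_-C$ to $\partial_+C$. Innermost circle and outermost arc arguments give a defining set of disks for $C$ that misses these annuli, and no essential disk lies in a product region. Cutting along the disks leaves $\partial_-C\times I$, in which the annuli are isotopic to vertical ones \cite{W}.

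Use such collars for $N_1\cap N_2$, and let $G$ be a component of this surface. Suppose $G\not\subset\cT_0$. After the transfer, the part of $G\times[-1,1]$ over $F^-$ lies in $\cV$ and carries the feet of the handles of $V_2$. The part over $F^+$ lies in $\cW$ and carries the feet of the handles of $W_1$. Shrinking $[-1,1]$ to a point shows that this is the amalgamation along $G$.

Suppose $G=T\subset\cT_0$. Since $T\setminus P_T$ is connected, we can choose the lower collar so that its feet lie in $\Delta_T\times\{-1\}$. Had we transferred all of $(T\setminus\Delta_T)\times[-1,0]$, we would have obtained the amalgamation, as before. The actual result has $(T\setminus(P_T\cup\Delta_T))\times[-1,0]$ in $\cW$ instead. Let $c$ be a core of $T\setminus P_T$ that crosses $\Delta_T$ in one arc and avoids the upper feet. Up to isotopy, the extra part of $\cW$ is a $1$--handle along $c\setminus\Delta_T$. The disk $(c\setminus\Delta_T)\times[0,1]\subset\cV$ meets the cocore of this handle in one point. So the handle is a stabilization.

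We have now merged $N_1$ and $N_2$. The unused product regions are untouched, and they are product regions for the new generalized splitting. Stabilization commutes with amalgamation, so the lemma follows by induction on $m$.
\end{proof}

\section{The incompressible surfaces in a weak reduction}\label{sec:thin}

Let $S$ be as in Theorem \ref{thm:main} and take a weak reduction. Isotope $F$ so that as many decomposing tori as possible are components of $F$. Let $\cT_0$ be the set of these tori. Let $M'$ be $M$ cut along $\cT_0$, with decomposing tori $\cT'=\cT\setminus\cT_0$, and set $F'=F\setminus\cT_0$.

Isotope $F'$ in $M'$ to meet $\cT'$ minimally. We may then assume that $F'$ meets each edge manifold in spanning annuli and each vertex manifold in a horizontal or vertical surface \cite[Proposition 1.11]{Ha}. If $F'\cap M_v$ consists of horizontal annuli, then $M_v$ is an $I$--bundle over the torus or Klein bottle, and we change its fibration to make them vertical. So all horizontal components have negative Euler characteristic.

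Let $H$ be the union of the vertex manifolds in which $F'$ is nonempty and horizontal, and of the edge manifolds with both ends on such vertex manifolds. Then $F'$ cuts $H$ into $I$--bundles. The next lemma plays the role of \cite[Theorem 2.6]{MS}.

\begin{lem}\label{lem:bundle}
The weak reduction can be chosen so that no component of $H$ is closed.
\end{lem}

\begin{proof}
Suppose that a component of $H$ is closed. Then $H=M$, and each $N_i$ is an $I$--bundle over a closed surface. An irreducible splitting of such a bundle is either a level surface in a product, or a copy of the boundary with a tube along one $I$--fiber. This is \cite[Theorem 2.11]{ST1} for products and \cite[Corollary 1.6]{He} for twisted bundles. Absorb the pieces of the first kind into their neighbors. Then $S$ is obtained from $F$ by attaching a tube along one $I$--fiber in each $N_i$, and any fibers with distinct endpoints may be used. Away from the tubes, the pieces lie alternately in $V$ and $W$.

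Call an annulus or M\"obius band made of $I$--fibers a \emph{wall}. If we run the tube along a wall, the rest of the wall is a disk in $V$ or $W$. As $S$ is not stabilized, we have:
\begin{itemize}
\item[($\dagger$)] Walls in adjacent pieces cannot have boundaries that cross exactly once.
\end{itemize}

Fix a decomposing torus $T$. Let $X$ be $M$ or a component of $M$ cut along $T$. The components of $F\cap X$, the \emph{sheets}, are all homeomorphic. They cut $X$ into at least two \emph{regions}. These form either a cycle of product $I$--bundles, or a chain with a twisted $I$--bundle at each end and products in between.

\smallskip
{\bf Claim 1}\quad If the sheets of $X$ have positive genus, then $X$ has exactly two regions.

Otherwise some product region $R$ meets a neighbor $R'$ in a single sheet. Some wall of $R'$ meets this sheet in one nonseparating curve. This is clear if $R'$ is a product. If $R'$ is twisted, its base has at least two crosscaps, and we use the wall over a one-sided curve with nonorientable complement. A curve in the sheet that crosses this one once gives a wall in $R$, contrary to ($\dagger$).

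\smallskip
In particular there are just two pieces $N_1,N_2$. Each meets $T$ in the same number $n\geq1$ of walls. Let $\Gamma_i$ be the graph dual to these walls in $N_i$.

\smallskip
{\bf Claim 2}\quad Each $\Gamma_i$ is a tree or a circle.

Let $B,B'\subset N_2$ be the two neighbors in $T$ of a wall $A\subset N_1$. Suppose that a simple cycle in $\Gamma_2$ uses $B$ but not $B'$. It gives a wall that meets $B$ in one $I$--fiber and misses $B'$. The boundary of this wall crosses $\partial A$ once, contrary to ($\dagger$). Going around $T$, we see that every simple cycle in $\Gamma_2$ uses all the edges. The same holds for $\Gamma_1$.

\smallskip
{\bf Claim 3}\quad Each component of $M$ cut along $T$ has exactly two regions.

Suppose that $X$ has more. By Claim 1 its sheets are planar, so they have at least three boundary curves. A product region of $X$ is then a vertex of valence at least three in some $\Gamma_i$. By Claim 2, $\Gamma_i$ has at least three leaves. The sheets of a leaf have at most two boundary curves, so they have positive genus. Hence the leaves lie in the other component of $M$ cut along $T$. By Claim 1 that component has only one region in $N_i$, a contradiction.

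\smallskip
If $T$ separates, let $X_1,X_2$ be its two sides. If not, then $\Gamma_1$ has one vertex, so $n=1$ by Claim 2. In this case let $X_1$ be a collar of $T$ and $X_2$ the rest of $M$. In both cases each $N_i\cap X_j$ is connected.

Put the tube of $N_i$ in $X_i$. The union of a collar of $\partial X_i$ with $(N_i\cap X_i)\setminus(\text{tube})$ is a compression body, because the punctured base of $N_i\cap X_i$ is obtained from a collar of its original boundary by attaching bands. The rest of $X_i$ is an $I$--bundle over a bounded surface with a $1$--handle attached, hence a handlebody. Apply Lemma \ref{lem:exchange} to these two splittings, with $F^\pm$ the intersections of $\partial X_1$ with $N_1$ and $N_2$. It shows that their amalgamation is $S$.

Neither splitting is stabilized, so both have weak reductions. Together these form a weak reduction of $S$ whose thin surface contains a torus. For this weak reduction $H\neq M$.
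\end{proof}

From now on we use a weak reduction as in Lemma \ref{lem:bundle}.

\begin{lem}\label{lem:meets}
No component of $\cT'\cap N_i$ is disjoint from a Heegaard surface of $N_i$.
\end{lem}

\begin{proof}
Such a component would be an incompressible annulus or torus in a compression body, missing $\partial_+$. So it would be parallel into $\partial N_i$. For an annulus this contradicts the minimality of $F'\cap\cT'$. For a torus parallel to a component $G$ of $\partial N_i$, take the torus of $\cT'$ nearest to $G$. If $G\subset F'$, we can move $G$ onto it and enlarge $\cT_0$. If $G\subset\partial M'$, the vertex manifold between them contradicts Remark \ref{rem:conv}.
\end{proof}

\section{Examples of nonstandard Heegaard splittings}

The end pieces in the following construction are taken from \cite[Example 5.6]{S04}, where they illustrate the difficulty caused by amalgamation.

\begin{ex}\label{ex:chain}
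Let $k\geq 1$. Let $B_0$ and $B_k$ be spheres with three holes, and let $B_1,\dots,B_{k-1}$ be spheres with four holes. Form $X_i$ from $B_i\times S^1$ by joining two of its boundary tori with an edge manifold, a \emph{loop}, so that the two fiber slopes have intersection number one. Join the remaining boundary tori in a chain $X_0,\dots,X_k$ by $k$ further edge manifolds, the \emph{links}. In each link let the two fiber slopes be $f$ and $f'=5s+2f$, where $s,f$ is a basis for the homology of the torus. Make all gluings orientation reversing, and call the result $M_k$.

Join the two boundary circles of $B_i$ at the loop by two arcs. Choose them so that each of the two complementary regions contains at most one further boundary circle. The preimage of each region is a solid torus or $T^2\times I$. Insert a crossing in the loop. This adds a $1$--handle to each preimage and gives a standard genus two splitting of $X_i$. For $0<i<k$ it separates the two components of $\partial X_i$. These splittings form a generalized splitting of $M_k$. Its amalgamation has Euler characteristic $-2(k+1)$, hence genus $k+2$.
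\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
The loops give a surjection from $\pi_1(M_k)$ to a free group of rank $k+1$, with nontrivial kernel. Finitely generated free groups are Hopfian, so $\pi_1(M_k)$ needs at least $k+2$ generators. Thus the splitting in Example \ref{ex:chain} has minimal genus. In particular it is irreducible.

Let $\Sigma$ be a Heegaard surface as in (1). It meets each boundary torus of a vertex manifold in a positive even number of essential curves. So each vertex or edge manifold contributes a nonnegative even number to $-\chi(\Sigma)$. An edge manifold contributes at least $2$ if the slopes of $\Sigma$ at its two ends differ. Otherwise it would contain only boundary parallel annuli, and $\Sigma$ would miss an incompressible torus.

Let $d_i=0$ if $\Sigma$ is pseudovertical in $B_i\times S^1$. Otherwise let $d_i$ be the number of points in which $\Sigma$ meets a fiber in the boundary, a positive even number. Let $n_i=-\chi(B_i)$, which is also the number of links at $B_i\times S^1$. This vertex manifold contributes at least $d_in_i$.

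We now find a separate contribution of $2$ for each of the $2k+1$ edge manifolds. If $d_i=0$, the loop at $B_i\times S^1$ has different slopes at its ends, and contributes $2$ itself. If $d_i\geq 2$, the vertex manifold supplies $2$ for the loop. If $d_i\ge4$, then $d_in_i\ge2+2n_i$, so it also supplies $2$ for each adjacent link.

There remain the links with $d_i\le2$ at both ends. At each end of such a link, the slope of $\Sigma$ meets the fiber at most once. The slopes that meet $f$ at most once are $f$ and $s+jf$ for $j\in\mathbb Z$. They meet $f'$ in $5$ and $|5j-2|\ge2$ points. So the two slopes differ, and the link contributes $2$ itself.

Hence $-\chi(\Sigma)\ge4k+2$, which proves (1). It follows that the splitting in Example \ref{ex:chain} needs at least $k$ stabilizations. The construction in Section \ref{sec:final} applies directly to the generalized splitting of the example, and shows that $k$ suffice.
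\end{proof}

\section{The active block}

In this section and the next, $N=V\cup_S W$ denotes one of the strongly irreducible splittings $N_i=V_i\cup_{S_i}W_i$. The manifold $N$ is irreducible, its boundary is incompressible, and $\pi_1(N)$ is not cyclic. If one compression body is trivial, then so is the other, and we take $S$ to be a parallel copy of a component of $\partial N$. We assume that neither is trivial.

Scharlemann's no nesting lemma \cite[Lemma 2.2]{Sc} says that if a curve in a strongly irreducible splitting surface bounds an embedded disk transverse to the surface, then it bounds a disk in one of the compression bodies. This has the following consequence.

\begin{lem}\label{lem:nest}
Suppose that a simple closed curve in $S$ bounds an embedded disk transverse to $S$, and misses some $V$--curve and some $W$--curve. Then it is inessential in $S$.
\end{lem}

\begin{defn}
Let $X\subset N$ be a compact irreducible $3$--dimensional submanifold whose frontier consists of annuli and tori. Suppose that $S$ meets the frontier transversely in curves essential there.
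\begin{itemize}
\item A \emph{gap} is an annulus in the frontier between two consecutive curves of $S$.
\item A \emph{$V$--bigon} is a disk properly embedded in $V\cap X$ whose boundary consists of an arc in $S$ and a spanning arc of a gap, its \emph{side}.
\item A \emph{$V$--fold} is an annulus component of $S\cap X$ that is parallel to a gap through $V\cap X$.
\item A \emph{pair} consists of a $V$--bigon and a $W$--bigon that are disjoint.
\end{itemize}
Here $W$--bigons and $W$--folds are defined in the same way. We call $X$ \emph{admissible} if the curves of $S$ in its frontier are homotopically nontrivial in $N$. We call $X$ \emph{active} if it contains essential disks of both $V$ and $W$.
\end{defn}

Let $A\subset V$ be a properly embedded annulus with $\partial A\subset S$. Let $D$ be a boundary compressing disk for $A$ that meets $S$ in an arc $b$. A neighborhood of $\partial A\cup b$ in $S$, on the side of $b$, is a pair of pants. Its third boundary curve is the \emph{double} of $D$. The double bounds a disk in $V$, made from $A$ and two copies of $D$.

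Suppose that the double also bounds a disk in $S$ outside the pair of pants. This disk and the pair of pants form an annulus $B$. By irreducibility, $A\cup B$ bounds a solid torus in $V$ with meridian disk $D$. Consequently, \emph{in an admissible submanifold without folds, the double of a $V$--bigon is a $V$--curve}, and similarly for $W$.

\begin{lem}\label{lem:layer}
Let $X$ be admissible and without folds, and suppose that it contains a pair. Then the sides of the pair lie in adjacent gaps of one frontier component $Z$, and $Z$ has an active collar $L=Z\times I\subset X$ with $Z=Z\times0$. Moreover, one of the following holds:
\begin{enumerate}
\item The two gaps have three distinct boundary curves, and $S$ meets $Z\times1$ in essential curves of the same slope as in $Z$, but two fewer.
\item $Z$ is a torus that meets $S$ in two curves, and $S\cap L$ is a crossing.
\end{enumerate}
\end{lem}

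\begin{proof}
The doubles of the two bigons must meet, so the gaps share a boundary curve. Let $L$ be a regular neighborhood of the union of $Z$ and the bigons. It contains the disks bounded by the doubles. As $t$ increases, $S\cap(Z\times t)$ changes by two band sums along the sides of the bigons. The first cuts the gap in $V$ down to a disk. If there are three distinct curves, the second joins this disk to the next annulus of $V\cap Z$, which gives (1). Otherwise the second attaches both ends of a band to the disk. This produces an annulus whose core crosses each original curve once, which gives (2).
\end{proof}

Crossings were found by Cooper and Scharlemann \cite{CS} in solvmanifolds. The next lemma is a sweepout argument in the manner of \cite{RS} and \cite{BSS}. For a properly embedded surface $\cB\subset X$, call a component of $S\cap\cB$ \emph{trivial} if it bounds a disk in $\cB$, either alone or together with an arc of $\partial\cB$ in the frontier of $X$.

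\begin{lem}\label{lem:sweep}
Let $X$ be admissible and active, with no folds and no pairs. Let $\cB\subset X$ be a properly embedded, two-sided, $\pi_1$--injective union of disks, annuli and tori. Suppose that each arc of $\partial\cB$ in the frontier between consecutive points of $S$ spans a gap. Then after an isotopy of $S$ supported in the interior of $X$, no component of $S\cap\cB$ is trivial.
\end{lem}

\begin{proof}
We move $\cB$ instead of $S$. Call a circle of $S\cap\cB$ \emph{negligible} if it bounds a disk in $S$. Consider a position of $\cB$ transverse to $S$, and a trivial component that is not negligible. Suppose that it cuts off a disk from $\cB$ whose interior meets $S$ only in negligible circles. Then we label the position $V$ or $W$, according to the side on which this disk lies near its boundary.

Cut and paste along the negligible circles, innermost in $S$ first. This turns such a disk into an essential disk or a bigon with the same boundary, and it keeps disjoint disks disjoint. Hence two disjoint copies of $\cB$ cannot have opposite labels. For two bigons would form a pair, and in the other cases we would get, after doubling, a $V$--curve disjoint from a $W$--curve. In particular no position has both labels, since it is disjoint from a parallel copy.

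A disk in the interior of $X$ can be shrunk off $\cB$ by an ambient isotopy. So there is a generic isotopy $\cB_t$, fixed on the boundary, such that $\cB_0$ misses an essential disk of $V$ in $X$ and $\cB_1$ misses one of $W$. By strong irreducibility, $\cB_0$ is not labelled $W$ and $\cB_1$ is not labelled $V$. The positions just before and just after a tangency are isotopic, through surfaces transverse to $S$, to disjoint parallel copies of the tangent position. So they do not have opposite labels. It follows that some transverse position has no label.

In that position every trivial component is negligible, since an innermost one that is not would give a label. Negligible circles can be removed by isotopy, because $\cB$ is $\pi_1$--injective and $X$ is irreducible.
\end{proof}

The following is a version of \cite[Lemma 6.1]{S04}.

\begin{lem}\label{lem:active}
Let $X$ be admissible and active. Let $\cB\subset X$ be a union of disjoint properly embedded annuli and tori that are $\pi_1$--injective in $N$, with $\partial\cB\cap S=\emptyset$. Suppose that $S$ meets $\cB$ in essential curves, and that no isotopy in the interior of $X$ gives such a position with fewer curves. Then $X\setminus\eta(\cB)$ has no fold at a gap along $\cB$. Exactly one of its components is active, and $S$ meets the others in incompressible surfaces.
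\end{lem}

\begin{proof}
A fold could be pushed across $\cB$. Choose an essential disk of $V$ in $X$ that meets $\cB$ minimally. The intersection consists of spanning arcs of annuli of $V\cap\cB$. An outermost arc would cut off a bigon, whose double bounds an essential disk missing $\cB$. So the disk misses $\cB$. The same holds for $W$, and the remaining assertions follow from strong irreducibility.
\end{proof}

Let $\cA$ consist of the annuli and tori of $\cT'\cap N$ that do not lie in $H$. Remove from $N$ the parts of the edge manifolds around $\cA$, and call the remaining components \emph{blocks}. There are two kinds. A \emph{Seifert block} is a component of $N\cap M_v$ with $M_v\not\subset H$. Any other block is a component of $N\cap H$. It is an $I$--bundle over a surface with nonempty boundary, and its neighbors are Seifert blocks.

By Lemma \ref{lem:sweep} with $X=N$, we can isotope $S$ to meet $\cA$ in essential curves. Call such a position \emph{tight} if the number of curves is minimal and $S$ consists of spanning annuli between the blocks. In a tight position no block has a fold, and exactly one block is active.

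\begin{lem}\label{lem:bigon}
Suppose that $S$ is tight and that the active block has a torus in its frontier. Then it contains a $V$--bigon and a $W$--bigon.
\end{lem}

\begin{proof}
By Lemma \ref{lem:meets}, some annulus of $V\cap\cA$ has both boundary curves in $S$. Such an annulus is incompressible in $V$, so it is boundary compressible. Among all boundary compressing disks of all such annuli, choose one whose interior meets $\cA$ minimally. Circles and inessential arcs of intersection could be removed by cut and paste, and an outermost spanning arc would cut off a better disk. So the disk is a bigon in a block. Its double bounds an essential disk there, so this block is the active one. The same holds for $W$.
\end{proof}

\begin{rem}\label{rem:inc}
If $S$ meets a block without folds in an incompressible surface, then that surface is isotopic to a horizontal or vertical one. In an $I$--bundle it consists of parallel copies of components of the horizontal boundary. In a Seifert block its components are essential or are boundary parallel annuli. The latter have fibers as boundary, since otherwise an outermost one would be a fold. Now \cite[Proposition 1.11]{Ha} applies.
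\end{rem}

\section{What can the active block contain?}

We begin with solid tori, which are needed in the other cases.

\subsection{Solid tori}

The following lemma is a form of \cite[Theorem 3.3]{Sc}, with additional control of the tube.

\begin{lem}\label{lem:torus}
Let $U\subset\operatorname{int}N$ be an admissible active solid torus without folds.
\begin{enumerate}
\item There are two adjacent gaps such that any two disjoint spanning arcs, one in each, are the sides of a pair.
\item If $U$ is Seifert fibered and $S\cap\partial U$ consists of fibers, then $S\cap U$ is isotopic rel boundary to a pseudovertical surface.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\pi_1(S)$ surjects onto $\pi_1(N)$, the surface $S$ does not lie in $U$. So it meets $\partial U$. Every arc in a meridian disk is trivial, so Lemma \ref{lem:sweep} shows that there is a pair $D\subset V$, $E\subset W$. Let $L$ be the collar of Lemma \ref{lem:layer}, and let $U'$ be the closure of $U\setminus L$.

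\smallskip
{\bf Case 1}\quad The two gaps have three distinct boundary curves.

Any two disjoint spanning arcs of these gaps can be carried to any other two by an isotopy of $\partial U$ that preserves $S\cap\partial U$. This proves (1).

As $L$ is active, $S\cap U'$ is incompressible and consists of boundary parallel annuli. Compress $S\cap U$ along the disk bounded by the double of $D$. The result is isotopic to these annuli, extended across $L$, together with one annulus parallel to the gap of $D$. We recover $S\cap U$ by attaching a tube. The double of $D$ meets $E$ once, so $E$ gives an isotopy of the core of the tube to a pushed-in copy of the side of $E$. That arc spans a gap, so it can be made transverse to the fibers. Making the annuli vertical proves (2).

\smallskip
{\bf Case 2}\quad $S\cap L$ is a crossing.

Suppose that the two curves of $S\cap\partial U'$ are meridians. By Lemma \ref{lem:nest} they bound disks in $S$. Then $S\cap U$ is an annulus with nontrivial core, and $U$ is not active. So they are not meridians, and $S\cap U'$ is one incompressible annulus. By symmetry, suppose that it is parallel into $\partial U'$ through $W$. Then $V\cap U$ is isotopic to a collar of the gap in $V$, joined by a radial $1$--handle to a concentric solid torus. This proves (2).

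For (1), let $a\subset V$ and $a'\subset W$ be the given arcs. Complete $a'$ to a closed curve $\mu$ by a spanning arc of the gap in $V$ that misses $a$. Slide the $1$--handle into the radial annulus over $\mu$. This annulus then meets $W$ in a bigon with side $a'$. The collar of the gap contains a disjoint bigon with side $a$.
\end{proof}

\subsection{$I$--bundles}

The idea of shrinking a block onto a spine comes from \cite{S04}.

\begin{lem}\label{lem:Ibundle}
There is a tight position in which the active block is a Seifert block.
\end{lem}

\begin{proof}
Suppose that the active block $X$ is an $I$--bundle over $B$. Its frontier consists of annuli, so by Lemma \ref{lem:layer} a pair would contradict tightness. Make $S$ transverse to the $I$--fibers in the frontier. Apply Lemma \ref{lem:sweep} to the rectangles over arcs that cut $B$ into a disk. Now $S$ crosses each rectangle from one vertical side to the other. So we can make $S$ transverse to the $I$--fibers outside the preimage of a disk in $B$. There it meets every $I$--fiber in the same number of points.

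The complement of this disk contains a subsurface $B'$ onto which $B$ shrinks by an isotopy. Replace $X$ by the bundle over $B'$. The number of curves in the frontier is unchanged, so the new position is tight. The new block is not active, and the only other blocks that have changed are Seifert blocks.
\end{proof}

\subsection{Seifert blocks with a pair}

\begin{lem}\label{lem:pair}
Suppose that $S$ is tight and the active block contains a pair. Then after an isotopy, $S$ meets one edge manifold in a crossing, is horizontal or vertical in every block, and consists of spanning annuli elsewhere.
\end{lem}

\begin{proof}
By tightness, option (2) of Lemma \ref{lem:layer} holds. Take $L$ as the new edge manifold. Since $L$ is active, $S$ is incompressible in all the new blocks. A fold at $\partial L$ would allow us to push $S$ off a decomposing torus, contrary to Lemma \ref{lem:meets}. A fold elsewhere would have been a fold before. Now apply Remark \ref{rem:inc}.
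\end{proof}

\subsection{Seifert blocks without a pair}

Suppose that $S$ is tight and that the active block $X$ is a Seifert block with no pair. On each frontier component, make the curves of $S$ fibers or transverse to the fibers. Choose disjoint vertical annuli $\cB$ that cut $X$ into fibered solid tori, with $\partial\cB$ missing those curves that are fibers.

By Lemma \ref{lem:sweep} we may assume that $S$ meets each annulus of $\cB$ either in fibers or in spanning arcs transverse to the fibers. Note that $\partial X\cup\cB$ is connected. So $S$ can be made either vertical or horizontal in a whole fibered neighborhood $X_0$ of $\partial X\cup\cB$. In the horizontal case $X$ misses $\partial N$. Let $U$ be the closure of $X\setminus X_0$, a union of fibered solid tori.

\begin{lem}\label{lem:vert}
If $S\cap X_0$ is vertical, then $S\cap X$ is isotopic rel boundary to a pseudovertical surface.
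\end{lem}

\begin{proof}
Minimize the number of fibers in $S\cap\cB$. By Lemma \ref{lem:active}, some component of $U$ contains essential disks of $V$ and of $W$. Their boundaries meet, so they lie in one component $Q$ of $S\cap U$. By Lemma \ref{lem:nest}, every other component of $S\cap U$ is incompressible in $U$. These components are therefore annuli, and we make them vertical. They cut $U$ into fibered solid tori. The one that contains $Q$, shrunk slightly, is admissible and active. It has no folds because $Q$ is not an annulus. Apply Lemma \ref{lem:torus}(2).
\end{proof}

\begin{lem}\label{lem:hor}
If $S\cap X_0$ is nonempty and horizontal, then $S\cap X$ is isotopic rel boundary to a pseudohorizontal surface.
\end{lem}

\begin{proof}
The surface $S_0=S\cap X_0$ covers the base of $X_0$ and cuts $X_0$ into $I$--bundles. We make two observations.

\smallskip
(a)\quad If a curve in $S\cap U$ bounds a disk in $S$, then this disk lies in $U$. Otherwise it would contain a component of $S_0$, and hence a curve of $S\cap\partial X$.

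\smallskip
(b)\quad A bigon of $U$ whose side lies in a fiber extends to a bigon of $X$, by a rectangle over an arc in the base of $X_0$. Two disjoint bigons with sides in distinct fibers extend disjointly. Indeed, the first arc joins distinct boundary circles, so it does not separate the base.

\smallskip
A fold $B$ of $U$ provides a bigon on every fiber segment across its gap. By (b) and doubling, a $V$--fold $B$ yields a $V$--curve in $S_0\cup B$, and similarly for $W$. Moreover $X$ has no pair, so a $V$--fold and a $W$--fold of $U$ must be the same annulus.

\smallskip
{\bf Claim}\quad Some gap of $U$ in $V$ has a boundary compressing disk $D_V\subset V$ that lies in $U$ near $\partial D_V$ and whose interior meets $\partial U$ only in meridians of $U$. There is a similar disk $D_W\subset W$.

By Lemma \ref{lem:bigon}, $X$ contains a $V$--bigon. Choose one that meets $\partial U$ minimally. By cut and paste, the intersection consists of spanning arcs and core circles of gaps. The circles are null-homotopic in $N$, so they are meridians. Let $D_V$ be an outermost disk cut off by the arcs that does not contain the side of the bigon. If there are no arcs, let $D_V$ be the whole bigon. Let $P$ be the component of $D_V$, cut along the circles, that contains $\partial D_V$.

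Suppose that $P$ lies in the $I$--bundle $V\cap X_0$. Modulo two, $\partial D_V$ meets the zero section once, and the other components of $\partial P$ do not meet it. This is impossible, since $P$ meets the zero section in a compact $1$--manifold. So $P\subset U$. The gap that contains the spanning arc in $\partial D_V$ contains none of the circles, so the interior of $D_V$ misses it. This proves the claim.

\smallskip
Let $\delta_V,\delta_W\subset S\cap U$ be the doubles of $D_V,D_W$. Suppose first that both are essential in $S$. Then they meet, so they lie in the same component $U_1$ of $U$. If $S\cap\partial U_1$ consisted of meridians, then by Lemma \ref{lem:nest} and (a) each of them would bound a disk component of $S\cap U_1$. But $\partial D_V$ joins two of them in $S\cap U_1$. So they are not meridians, and $U_1$ is admissible. It contains $D_V$ and $D_W$, so it is active.

A fold $B$ of $U_1$ has nontrivial core, so it contains neither $\delta_V$ nor $\delta_W$. The curve that it yields in $S_0\cup B$ would miss both, contrary to strong irreducibility. So $U_1$ has no folds. Now Lemma \ref{lem:torus}(1) and (b) give a pair in $X$, a contradiction.

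Thus one double, say $\delta_W$, is inessential. By (a), it lies on a $W$--fold $B$ of $U$. If $\delta_V$ lies on the annulus $B$, it bounds a disk there. If not, it misses the $W$--curve in $S_0\cup B$. In either case $\delta_V$ is inessential and lies on a $V$--fold, which must be $B$. So the component $U_1$ of $U$ that contains $B$ is the union of two regions of parallelism, one on each side of $B$. Hence $S\cap U_1=B$, and after an isotopy in $U_1$ the core of $B$ is the central fiber.

Finally, $S_0\cup B$ contains both a $V$--curve and a $W$--curve. By strong irreducibility and (a), $S$ meets each other component of $U$ in an incompressible surface. That surface has no fold, so it consists of meridian disks. These can be made horizontal.
\end{proof}

Remark \ref{rem:inc} and Lemmas \ref{lem:Ibundle}--\ref{lem:hor} give the following. It also holds when the compression bodies are trivial.

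\begin{prop}\label{prop:piece}
The surface $S$ can be isotoped in $N$ so that:
\begin{enumerate}
\item In each block in $H$, it consists of parallel copies of components of the horizontal boundary.
\item In each Seifert block it is horizontal, pseudohorizontal or pseudovertical. It is pseudovertical if the block meets $\partial N$.
\item In each edge manifold it consists of spanning annuli, except possibly for a crossing in one edge manifold contained in $N$.
\end{enumerate}
\end{prop}

\section{Assembling the pieces}\label{sec:final}

We return to the notation of Section \ref{sec:thin}. It remains to choose product regions that respect the fibers.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Position each $S_i$ as in Proposition \ref{prop:piece}. Then $\cS$ satisfies the conditions for a standard surface in every vertex and edge manifold of $M'$.

Consider first the union of $H$ and the edge manifolds that meet $F'$, enlarged by thin collars in the adjacent vertex manifolds. By Lemma \ref{lem:meets}, every component of this set cut along $F'$ meets $\cS$. So each piece of $F'$ in this set is parallel, through $\cW$, to the nearest piece of $\cS$. This gives a product region below this part of $F'$.

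Next let $M_v\not\subset H$ be a vertex manifold of $M'$ that meets $F'$ or a copy of a torus of $\cT_0$. In $M_v$, the surface $F'$ is vertical and $\cS$ is pseudovertical. In the base of $M_v$, let $K$ be the image of $F'$ and of the copies of $\cT_0$, and let $\sigma$ be the image of the skeleton of $\cS$. Every component of the base cut along $K\cup\sigma$ is adjacent to $\sigma$. Otherwise its preimage would miss $\cS$. By Lemma \ref{lem:meets} it would then meet no edge manifold, so it would be a whole piece $N_i$, which is absurd.

Hence any point of $K$ can be joined to $\sigma$, on any side of $K$ in the base, by an arc whose interior misses $K\cup\sigma$ and the cone points. Finitely many such arcs can be chosen disjoint from each other and from the images of the tubes. For if an arc runs into one of these, we let it follow that one to $\sigma$. Let $b\subset K$ be an interval and let $\rho$ be such an arc from its midpoint. A thin neighborhood of $b\cup\rho$, on the side of $\rho$, is a rectangle with one side $b$ and the opposite side in $\sigma$. Its preimage is a product region, and it is a union of fibers.

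In each arc of $K$, let $b^+$ be the interval outside the thin collars. Divide each interior circle of $K$ into two intervals $b^+$ and $b^-$. Let $F^+$ be the union of the preimages of all the intervals $b^+$, and let $F^-$ be the closure of $F'\setminus F^+$. Use rectangles to construct product regions above each $b^+$ and below each $b^-$. Together with the region found first, these are product regions above $F^+$ and below $F^-$. If the collars and rectangles are thin enough, they are disjoint away from $F'$.

Apply Lemma \ref{lem:exchange} in $M'$ with $k=0$. The amalgamation $S'$ along $F'$ is obtained from $\cS$ by deleting the far ends and adding the annuli $\gamma\times[-1,1]$. In $H$ and in the edge manifolds, this only deletes some horizontal components and spanning annuli. In the other vertex manifolds that meet $F'$, it replaces the skeleton by another vertical surface and leaves the tubes alone. Elsewhere nothing changes. So $S'$ is standard. By Lemma \ref{lem:order}, $S$ is an amalgamation of $S'$ along $\cT_0$. If $S$ is strongly irreducible, then $F$ is empty, and so is $\cT_0$.
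\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
In the preceding construction, choose also an interval and a rectangle for each boundary circle in $K$. For each $T\subset\cT_0$ this gives an annulus $P_T$ with a product region below it, and an annulus $P'_T$ with a product region above it. Each region is a union of fibers of the vertex manifold that contains it. Choose the intervals so that a core $c$ of $T\setminus P_T$ and a core $c'$ of $P'_T$ have a common point $p$. Let $\Delta_T$ be a small disk about $p$.

Apply Lemma \ref{lem:exchange} in $M$. It produces $S$ stabilized $|\cT_0|$ times. By a further isotopy, push $\cW$ down across $(P'_T\setminus\Delta_T)\times[\epsilon,1]$ for a small $\epsilon>0$. Take a thin collar $T\times[-\epsilon,2\epsilon]$, compatible with the product regions, as the edge manifold of $T$. Up to closure, it meets $\cW$ in
\[
\bigl((T\setminus P_T)\times[-\epsilon,0]\bigr)\cup\bigl(\Delta_T\times[0,\epsilon]\bigr)\cup\bigl(P'_T\times[\epsilon,2\epsilon]\bigr).
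\]
This is a regular neighborhood of $c$ at one end, $c'$ at the other, and the vertical arc through $p$. Outside these edge manifolds, the additional product regions only replace vertical annuli of the skeleton by other vertical annuli. So the surface is weakly standard.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDS} D. Bachman, R. Derby-Talbot, E. Sedgwick, \emph{Heegaard structure respects complicated JSJ decompositions}, Math. Ann. 365 (2016) 1137--1154.

\bibitem{BSS} D. Bachman, S. Schleimer, E. Sedgwick, \emph{Sweepouts of amalgamated 3--manifolds}, Algebr. Geom. Topol. 6 (2006) 171--194.

\bibitem{CS} D. Cooper, M. Scharlemann, \emph{The structure of a solvmanifold's Heegaard splittings}, Turkish J. Math. 23 (1999) 1--18.

\bibitem{D1} R. Derby-Talbot, \emph{Stabilizing Heegaard splittings of toroidal 3--manifolds}, Topology Appl. 154 (2007) 1841--1853.

\bibitem{D2} R. Derby-Talbot, \emph{Stabilizations of Heegaard splittings of graph manifolds}, arXiv:math/0604116.

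\bibitem{Ha} A. Hatcher, \emph{Notes on basic 3--manifold topology}, lecture notes.

\bibitem{He} D. J. Heath, \emph{On classification of Heegaard splittings}, Osaka J. Math. 34 (1997) 497--523.

\bibitem{J} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conference Series in Mathematics 43, Amer. Math. Soc. (1980).

\bibitem{L} M. Lackenby, \emph{An algorithm to determine the Heegaard genus of simple 3--manifolds}, Algebr. Geom. Topol. 8 (2008) 911--934.

\bibitem{MS} Y. Moriah, J. Schultens, \emph{Irreducible Heegaard splittings of Seifert fibered spaces are either vertical or horizontal}, Topology 37 (1998) 1089--1112.

\bibitem{P} S. Penzavalle, \emph{Heegaard splittings of Seifert manifolds without an orientable base space}, arXiv:math/0611858.

\bibitem{RS} H. Rubinstein, M. Scharlemann, \emph{Comparing Heegaard splittings of non-Haken 3--manifolds}, Topology 35 (1996) 1005--1026.

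\bibitem{Sc} M. Scharlemann, \emph{Local detection of strongly irreducible Heegaard splittings}, Topology Appl. 90 (1998) 135--147.

\bibitem{ST1} M. Scharlemann, A. Thompson, \emph{Heegaard splittings of $(\text{surface})\times I$ are standard}, Math. Ann. 295 (1993) 549--564.

\bibitem{ST2} M. Scharlemann, A. Thompson, \emph{Thin position for 3--manifolds}, Contemp. Math. 164 (1994) 231--238.

\bibitem{S93} J. Schultens, \emph{The classification of Heegaard splittings for $(\text{compact orientable surface})\times S^1$}, Proc. London Math. Soc. 67 (1993) 425--448.

\bibitem{S95} J. Schultens, \emph{Heegaard splittings of Seifert fibered spaces with boundary}, Trans. Amer. Math. Soc. 347 (1995) 2533--2552.

\bibitem{S04} J. Schultens, \emph{Heegaard splittings of graph manifolds}, Geom. Topol. 8 (2004) 831--876.

\bibitem{W} F. Waldhausen, \emph{On irreducible 3--manifolds which are sufficiently large}, Ann. of Math. 87 (1968) 56--88.

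\end{thebibliography}

\end{document}
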